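\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}

\title{Planar Graphs Have Unbounded\\ Tangram-Free Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word is a \emph{$k$-tangram} if at most $k$ cuts split it into pieces that can be reassembled into two equal words. For $k\le 2$, a bounded number of colours suffices to colour any planar graph so that no path spells a $k$-tangram. We prove that this fails for every $k\ge 3$, already for outerplanar graphs. More generally, a pattern in which each variable occurs at most twice is avoidable on planar graphs if and only if it contains a square. In contrast, some square-free patterns with three occurrences of each variable are avoidable on planar graphs, and so is every pattern that is long enough in terms of its number of variables.
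\end{abstract}

\section{Introduction}

The \emph{word} of a path in a vertex-coloured graph is the sequence of colours along it. (Colourings need not be proper.) A nonempty word is a \emph{$k$-tangram} if it can be cut into at most $k+1$ pieces that can be arranged, without reversing any piece, into two equal words. The \emph{$k$-tangram-free chromatic number} $\tau_k(G)$ is the least number of colours in a colouring of $G$ in which no path has a $k$-tangram as its word. The $1$-tangrams are the \emph{squares} $ww$, so $\tau_1$ is the nonrepetitive chromatic number of Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR}.

Thue~\cite{Thue} showed that $\tau_1\le3$ on paths. Tangrams were introduced by D\k{e}bski, Grytczuk, Pawlik, Przyby{\l}o and \'Sleszy\'nska-Nowak~\cite{DGPPS}, who extended Thue's theorem to every $k$: the maximum of $\tau_k$ on paths is $\Theta(\log k)$. Ochem and Pierron~\cite{OP} found that this maximum is $4$ for $k\in\{3,4\}$. A theorem of Grytczuk~\cite{Grytczuk} on doubled patterns implies that each $\tau_k$ is also bounded on graphs of bounded maximum degree.

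Outerplanar graphs satisfy $\tau_1\le12$ \cite{BV,KP}, and Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW} proved that planar graphs satisfy $\tau_1\le768$. Every $2$-tangram contains a square~\cite{DGPPS}, so $\tau_2=\tau_1$. This leaves the question of whether $\tau_k$ is bounded on planar graphs for every $k$.\footnote{We recall a positive answer being conjectured in the closing section of \cite{DGPPS}. This attribution is from memory, and we have not checked the wording there.} We answer it negatively in all the remaining cases.

\begin{theorem}\label{thm:outer}
For every integer $c\ge1$ there is an outerplanar graph $G$ with $\tau_k(G)>c$ for all $k\ge3$.
\end{theorem}

Outerplanar graphs have treewidth at most $2$. This cannot be lowered, since each $\tau_k$ is bounded on forests (Proposition~\ref{prop:forest}). In this respect tangrams differ from anagrams, which cannot be avoided on trees with boundedly many colours \cite{KLS,WW}.

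One may still hope to avoid tangrams of some particular shapes. Shapes are described by \emph{patterns}, which are nonempty words whose letters are called \emph{variables}. An \emph{instance} of a pattern is obtained by substituting a nonempty word for each variable. Following Grytczuk~\cite{Grytczuk}, a pattern $Q$ is \emph{avoidable} on a class of graphs if, for some $c$, every graph in the class has a $c$-colouring in which no path has an instance of $Q$ as its word. Every $k$-tangram is an instance of a pattern with at most $k$ variables, each occurring exactly twice~\cite{DGPPS}. All such patterns are avoidable on graphs of bounded degree~\cite{Grytczuk}. Our main result says that, on planar graphs, they are avoidable only when avoiding squares already does the job.

\begin{theorem}\label{thm:main}
A pattern in which each variable occurs at most twice is avoidable on planar graphs if and only if it contains a square. The same holds for planar graphs of treewidth at most $3$.
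\end{theorem}

The restriction on the number of occurrences is sharp.

\begin{theorem}\label{thm:three}
The square-free pattern $ABCDBDCADCBA$, in which each variable occurs three times, is avoidable on planar graphs.
\end{theorem}

\begin{theorem}\label{thm:long}
For every $n$ there is an $L$ such that every pattern with at most $n$ variables and length at least $L$ is avoidable on planar graphs.
\end{theorem}

Section~\ref{sec:tools} collects the results on words and graphs that we need. Theorem~\ref{thm:outer} is proved in Section~\ref{sec:outer}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorems~\ref{thm:three} and~\ref{thm:long} in Section~\ref{sec:avoid}.

\section{Tools}\label{sec:tools}

\subsection{Patterns}

A \emph{factor} of a word is a block of consecutive letters. When its location matters, we call a nonempty factor an \emph{interval}. A pattern is \emph{doubled} if each of its variables occurs at least twice, and \emph{quadratic} if each occurs at most twice. For a nonempty set $S$ of variables of $Q$, the \emph{restriction} $Q|_S$ is obtained by deleting all other variables. We write $Q-Z$ for the result of deleting the variable $Z$.

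The \emph{adjacency graph} $A(Q)$ has two vertices $X^-$ and $X^+$ for each variable $X$ of $Q$, thought of as its start and its end. It has an edge $X^+Y^-$ whenever $XY$ is a factor of $Q$. A variable $Z$ is \emph{free} if $Z^-$ and $Z^+$ lie in different components of $A(Q)$. The next lemma is part of the characterisation of unavoidable patterns by Bean, Ehrenfeucht and McNulty and by Zimin.

\begin{lemma}[\cite{BEM,Zimin}]\label{lem:zimin}
Let $Z$ be a free variable of $Q$. If $Q-Z$ is empty or unavoidable on paths, then $Q$ is unavoidable on paths.
\end{lemma}

We use unavoidability on paths in its usual form: for every $c$ there is an $\ell$ such that every word of length $\ell$ over $c$ letters has an instance of $Q$ as a factor.

\subsection{Lazy Walks}

In a \emph{lazy walk}, any two consecutive vertices are equal or adjacent. We view $\N=\{0,1,\dots\}$ as a path. The \emph{span} of a lazy walk in $\N$ is the number of distinct integers that it visits.

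\begin{lemma}\label{lem:dejean}
For every integer $K\ge4$ there is a colouring $\alpha_K$ of $\N$ with $3(K+1)$ colours with the following property. If two lazy walks have the same word, then one is a translate of the other. If they are distinct and have span $\sigma$, then their first vertices differ by at least $K\sigma$.
\end{lemma}

\begin{proof}
By Dejean's conjecture, now a theorem (see \cite{CR,Rao}), there is an infinite word $d_0d_1\cdots$ over $K+1$ letters in which any two occurrences of a factor of length $\sigma$ start at least $K\sigma$ apart. Let $\alpha_K(i)=(d_i,\,i\bmod 3)$. The second coordinates determine the steps of a lazy walk, so walks with the same word are translates. The two sets of integers that they visit then carry the same factor of $d_0d_1\cdots$, and this factor has length $\sigma$.
\end{proof}

Dejean words were used against tangrams on paths in \cite{DGPPS}.

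\subsection{Layerings and Products}

In a connected graph with a chosen root, the \emph{depth} of a vertex is its distance from the root. A \emph{layer} is the set of all vertices of a given depth.

\begin{lemma}[\cite{KP,DMW}]\label{lem:shadow}
Let $H$ be a rooted connected chordal graph of treewidth at most $w$, where $w\ge1$. Each layer induces a graph of treewidth at most $w-1$. If both ends of a lazy walk have depth $d$ and all its other terms have greater depth, then its ends are equal or adjacent.
\end{lemma}

Two distinct vertices of a \emph{strong product} of graphs, written with $\boxtimes$, are adjacent when they are equal or adjacent in every coordinate.

\begin{theorem}[\cite{DJMMUW}]\label{thm:product}
For each planar graph $G$ there are a graph $H$ of treewidth at most $3$ and a path $P$ such that $G$ is isomorphic to a subgraph of $H\boxtimes P\boxtimes K_3$.
\end{theorem}

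\section{Outerplanar Graphs and Forests}\label{sec:outer}

Our lower bounds use the pigeonhole principle twice. The first use finds identically coloured copies of a subgraph, as is common for nonrepetitive colourings (see \cite{BV,GOR}). The second finds a word of bounded length at two different depths. Ochem and Rosenfeld~\cite{OR} used a repetition of this second kind to show that some avoidable patterns become unavoidable on graphs of bounded degree.

Fix positive integers $c$ and $\ell$. We define graphs $F_0,F_1,\dots$, each with two adjacent \emph{terminals} $s$ and $t$. The graph $F_0$ is the edge $st$. For $D\ge1$, let $N=\ell+c^{|V(F_{D-1})|}$ and build $F_D$ as follows.
\begin{itemize}
\item Take a path $v_0v_1\cdots v_{2N}$, called the \emph{spine}, and put $s=v_0$.
\item Add a vertex $z$ adjacent to the whole spine, and a vertex $t$ adjacent to $s$ and $z$.
\item For each $j\in\{1,\dots,N\}$, add a copy of $F_{D-1}$ whose terminals $s$ and $t$ are identified with $v_{2j-1}$ and $v_{2j}$ respectively.
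\end{itemize}
The first two steps give an outerplanar graph with outer cycle $t\,v_0\cdots v_{2N}\,z$. The copies are glued along edges of this cycle other than $st$. By induction, $F_D$ is outerplanar with $st$ on its outer face.

Define $G_D$ in the same way, except that at every stage $t$ is also adjacent to the whole spine. The first two steps now give the join of an edge and a path, which is planar and has treewidth at most $3$. Gluing along edges preserves both properties, so $G_D$ has them too.

Now fix a $c$-colouring of $F_D$ or $G_D$. We associate a subgraph $H_x$ with each binary string $x$ of length at most $D$. The empty string receives the whole graph. Since $N>c^{|V(F_{D-1})|}$, two of the copies attached to the spine, say those with indices $p<q$, have the same colours on corresponding vertices. Call them $H_0$ and $H_1$. Continue inside these copies, making the same choices in both. In this way, all graphs $H_x$ with the same value of $|x|$ are coloured identically and use the same indices $p<q$.

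Write $s_x$ and $t_x$ for the terminals of $H_x$, and $z_x$ for its vertex $z$ when $|x|<D$. On the spine of $H_x$ we have
\[
s_{x0}=v_{2p-1},\qquad t_{x0}=v_{2p},\qquad s_{x1}=v_{2q-1},\qquad t_{x1}=v_{2q}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Take $\ell=1$ and consider any $c$-colouring of $F_{c+1}$. The colour of $z_x$ depends only on $|x|\in\{0,\dots,c\}$, so two lengths $a<b$ give the same colour. Let
\[
x=0^a,\qquad y=x0\,0^{b-a-1},\qquad y'=x1\,0^{b-a-1}.
\]
Call a proper prefix of $y$ \emph{intermediate} if its length exceeds $a$. Let $S$ be the path from $s_{x0}$ to $s_y$ that follows the spine of $H_u$ from $s_u$ to $s_{u0}$, for each intermediate $u$. Let $T$ be the path from $t_y$ to $t_{x0}$ that visits $z_u$ and then $t_u$ for each intermediate $u$, longest first. The paths $S$ and $T$ are disjoint, lie in $H_{x0}$, and avoid $z_y$. Let $S'$ and $T'$ be the corresponding paths in $H_{x1}$. Then
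\[
S,\ T,\ z_x,\ S',\ z_{y'},\ T'
\]
is a path. Its word is an instance of $ABCACB$. The cuts $ABC\,|\,A\,|\,C\,|\,B$ show that this word is a $3$-tangram.
\end{proof}

This path descends along one route and returns along another, which is impossible in a forest.

\begin{proposition}\label{prop:forest}
For $k\ge2$, every forest $G$ satisfies $\tau_k(G)\le6k+3$.
\end{proposition}

\begin{proof}
Root each component, and give each vertex of depth $i$ the colour $\alpha_{2k}(i)$. Suppose that the word of some path is a $k$-tangram. Then the path splits into at most $2k$ subpaths, which are matched in pairs with equal words. Let $\sigma$ be the largest span of the depth sequence of one of these subpaths. Any two depths on the path differ by less than $2k\sigma$. By Lemma~\ref{lem:dejean}, matched subpaths of span $\sigma$ have equal depth sequences.

Depths along a path in a rooted tree first strictly decrease and then strictly increase, so no ordered pair of consecutive depths occurs twice. Hence $\sigma=1$. Now every subpath is a single vertex, matched with another vertex of the same depth. But the minimum depth occurs only once.
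\end{proof}

\section{Quadratic Patterns}\label{sec:main}

To prove Theorem~\ref{thm:main}, we select three variables from each minimal doubled interval of the pattern. These are realised by paths that go up and down in $G_D$. All other variables are realised on spines.

\subsection{Selecting the Variables}

The first lemma deals with the variables that are not selected.

\begin{lemma}\label{lem:nodoubled}
A quadratic pattern with no doubled factor is unavoidable on paths.
\end{lemma}

\begin{proof}
Let $Q$ be such a pattern, with $n$ variables. By Lemma~\ref{lem:zimin} and induction, it suffices to find a free variable $Z$ such that $Q-Z$ has no doubled factor.

Some variable is free. Otherwise, following $Q$ from left to right shows that $A(Q)$ is connected. This graph has $2n$ vertices and at most $|Q|-1$ edges, so $|Q|=2n$ and $Q$ is doubled.

Call an interval $U$ of $Q$ \emph{critical for $Z$} if $|U|\ge2$, the variable $Z$ occurs exactly once in $U$, and every other variable of $U$ occurs twice in $U$. In that case $Z$ is not at an end of $U$, since the rest of $U$ would be doubled. If $Q-Z$ has a doubled factor, then the interval of $Q$ that it spans is critical for $Z$. So suppose, for a contradiction, that every free variable has a critical interval. Choose a free variable $Z$ and an interval $U$ critical for $Z$, with $|U|$ minimum.

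We claim that no other variable $Y$ of $U$ is free. Otherwise, let $U'$ be critical for $Y$. Both occurrences of $Y$ lie in $U$ and exactly one lies in $U'$. Thus $U\cap U'$ is an interval shorter than $U$ that contains $Y$ once and contains an end of $U'$. This end is not $Y$, so $|U\cap U'|\ge2$. If $Z$ occurs in $U\cap U'$, then $U\cup U'$ is doubled. If it does not, then $U\cap U'$ is critical for $Y$, contrary to the choice of $U$. This proves the claim.

Write $U=U_1ZU_2$. By the claim, $X^-$ and $X^+$ lie in the component of $Z^-$ for every $X$ in $U_1$, and in the component of $Z^+$ for every $X$ in $U_2$. Since $Z$ is free, $U_1$ and $U_2$ share no variable. Hence $U_1$ is doubled, a contradiction.
\end{proof}

\begin{lemma}\label{lem:triple}
Every square-free doubled quadratic pattern $Q$ has distinct variables $X,Y,Z$ such that
\begin{enumerate}
\item[(a)] $Q|_{\{X,Y\}}=XYXY$;
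\item[(b)] an odd number of these four occurrences lie between the two occurrences of $Z$;
\item[(c)] the second $Z$ precedes the second $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that two variables \emph{cross} if their occurrences alternate. Suppose first that some $B$ crosses two distinct variables $A$ and $C$ that do not cross each other. Choose $Z\in\{A,C\}$ different from the last letter of $Q|_{\{A,B,C\}}$. Name the other two variables $X$ and $Y$ so that (a) holds. Then (c) holds, and (b) holds because $Z$ crosses exactly one of $X$ and $Y$.

Otherwise the variables split into classes such that distinct variables cross if and only if they are in the same class. Choose a class $S$ whose occurrences span a shortest interval $I$. Its variables cross pairwise, so $Q|_S$ is a square $WW$. Since $Q$ is square-free, $I$ contains an occurrence of some variable $V\notin S$, lying in a gap between two consecutive letters of $WW$.

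Consider the set of variables of $S$ that have one occurrence on each side of this gap. This set is nonempty, and it determines the gap. As $V$ crosses no member of $S$, its other occurrence lies in the same gap. Every variable that crosses $V$ has an occurrence in this gap, and hence both, for the same reason. So the class of $V$ spans an interval shorter than $I$, a contradiction.
\end{proof}

\subsection{Tours}

Fix a $c$-colouring of $G_D$, with the notation of Section~\ref{sec:outer}. For $0\le\delta<D$, let $\rho(\delta)$ be the word of the subpath $v_1\cdots v_\ell$ of the spine of $H_x$, where $|x|=\delta$. In the next lemma, $w(\delta,\eta,\delta')$ is the word of a path that climbs from level $\delta$ to level $\eta$, moves to the identically coloured copy, and descends to level $\delta'$.

\begin{lemma}\label{lem:tour}
There are nonempty words $w(\delta,\eta,\delta')$, defined whenever $\delta,\delta'<D$ and $0\le\eta<\min\{\delta,\delta'\}$, with the following properties.
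\begin{enumerate}
\item[(i)] Each word $w(4b+3,4b,4b+3)$ has length $10$.
\item[(ii)] Let $\delta_0,\dots,\delta_r$ and $\eta_1,\dots,\eta_r$ lie in $\{0,\dots,D-1\}$, with $\eta_i<\min\{\delta_{i-1},\delta_i\}$ for all $i$. Suppose that
\begin{equation}\label{eq:star}
\text{if $j<i$ and $\eta_j=\eta_i$, then $\eta_k<\eta_i$ for some $k$ with $j<k<i$.}\tag{$*$}
\end{equation}
Let $g_i$ be a possibly empty factor of $\rho(\delta_i)$, for each $i$. Then
\[
g_0\;w(\delta_0,\eta_1,\delta_1)\;g_1\;\cdots\;g_{r-1}\;w(\delta_{r-1},\eta_r,\delta_r)\;g_r
\]
is a factor of the word of a path in $G_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x|<D$, define an \emph{entry path} $E_x$ and a possibly empty \emph{crossing path} $C_x$, using the spine of $H_x$:
\begin{align*}
E_x&=(v_0,\dots,v_{2p-2}), & C_x&=(z_x) &&\text{if $4$ divides $|x|$,}\\
E_x&=(v_0,z_x), & C_x&=(v_{2p+1},\dots,v_{2q-2}) &&\text{otherwise.}
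\end{align*}
In both cases, $E_x$ runs from $s_x$ to a neighbour of $s_{x0}$, and $t_{x0},C_x,s_{x1}$ is a path. Both $t_{x0}$ and $t_{x1}$ are adjacent to $t_x$. Moreover $E_x$, $C_x$, $H_{x0}$, $H_{x1}$ and $\{t_x\}$ are pairwise disjoint.

The words of $E_x,C_x,s_x,z_x,t_x$ depend only on $d=|x|$. Denote them by $E[d],C[d],s[d],z[d],t[d]$, and set
\[
w(\delta,\eta,\delta')=t[\delta]\,t[\delta-1]\cdots t[\eta+1]\;\;C[\eta]\;\;E[\eta+1]\cdots E[\delta'-1]\;\;s[\delta']\,z[\delta'].
\]
The word in (i) has length $3+1+4+2=10$.

For (ii), we define strings $x_0,\dots,x_r$ with $|x_i|=\delta_i$. Let $x_0$ consist of zeros. For $i\ge1$, let $y_i$ be the prefix of $x_{i-1}$ of length $\eta_i$, and let $x_i=y_i10\cdots0$.

We claim that $y_i0$ is a prefix of $x_{i-1}$. A step $k$ with $\eta_k>\eta_i$ leaves bit number $\eta_i+1$ unchanged. So if this bit of $x_{i-1}$ is $1$, then there is a last step $j<i$ with $\eta_j\le\eta_i$, and this step set the bit to $1$. Then $\eta_j=\eta_i$, which contradicts \eqref{eq:star}. This proves the claim.

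Let $T$ be the binary tree of all prefixes of $x_0,\dots,x_r$. By the claim, its leaves from left to right are $x_0,\dots,x_r$, and $x1\in T$ implies $x0\in T$. For $x\in T$, define a path $\Pi_x$ from $s_x$ to $t_x$ in $H_x$ by
\[
\Pi_x=\begin{cases}
s_x,\ z_x,\ R_i,\ t_x&\text{if $x=x_i$,}\\
E_x,\ \Pi_{x0},\ t_x&\text{if $x$ has one child in $T$,}\\
E_x,\ \Pi_{x0},\ C_x,\ \Pi_{x1},\ t_x&\text{if $x$ has two children in $T$.}
\end{cases}
\]
Here $R_i$ is a possibly empty subpath of $v_1\cdots v_\ell$ with word $g_i$. The first line is a path because $z_x$ and $t_x$ are adjacent to each other and to the whole spine. The other two are paths by the observations above.

Consider the path assigned to the root of $T$. After $R_{i-1}$, it visits $t_u$ for the prefixes $u$ of $x_{i-1}$ of lengths $\delta_{i-1},\dots,\eta_i+1$, and then $C_{y_i}$. Next it visits $E_u$ for the prefixes $u$ of $x_i$ of lengths $\eta_i+1,\dots,\delta_i-1$, and then $s_{x_i}$, $z_{x_i}$ and $R_i$. So the word between $R_{i-1}$ and $R_i$ is $w(\delta_{i-1},\eta_i,\delta_i)$.
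\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $Q$ contains a square, then so does each of its instances. Hence $Q$ is avoidable on planar graphs with $768$ colours~\cite{DEJWW}.

Now let $Q$ be square-free and quadratic, and let $c\ge1$. We find $\ell$ and $D$ such that every $c$-colouring of $G_D$ has a path whose word is an instance of $Q$.

Let $Q_1,\dots,Q_m$ be the minimal doubled intervals of $Q$, where possibly $m=0$. In a quadratic pattern, a nonempty intersection of doubled intervals is doubled. So the $Q_j$ are pairwise disjoint, and they share no variables. Select variables $X_j,Y_j,Z_j$ of $Q_j$ by Lemma~\ref{lem:triple}. With $r=6m$, write
\[
Q=U_0V_1U_1\cdots V_rU_r,
\]
where $V_1,\dots,V_r$ are the occurrences of the selected variables and the $U_i$ may be empty.

Let $Q^\circ$ be obtained by replacing $V_1,\dots,V_r$ with $r$ distinct new variables. Every doubled interval of $Q$ contains some $Q_j$, so $Q^\circ$ has no doubled factor. By Lemma~\ref{lem:nodoubled}, there is an $\ell$ such that every word of length $\ell$ over $c$ letters contains an instance of $Q^\circ$.

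Let $D=4(mc^{\ell+10}+1)$, and fix a $c$-colouring of $G_D$. For $0\le b<D/4$, the pair
\[
\bigl(\rho(4b+3),\ w(4b+3,4b,4b+3)\bigr)
\]
takes at most $c^{\ell+10}$ values. So it takes the same value $(\rho,\omega)$ at some $m+1$ indices, which we name $b_1<\dots<b_m<b_0$. Put $d_j=4b_j+3$ for $0\le j\le m$. Choose a substitution $h$ of nonempty words such that $h(Q^\circ)$ is a factor of $\rho$, and let $g_i=h(U_i)$.

We now specify the levels in Lemma~\ref{lem:tour}. For each $i\in\{0,\dots,r\}$, there is at most one $j$ such that an odd number of $V_1,\dots,V_i$ belong to $\{X_j,Y_j\}$. Let $\delta_i=d_j$ if there is such a $j$, and $\delta_i=d_0$ otherwise. Thus $(\delta_{i-1},\delta_i)$ is $(d_0,d_j)$ at both occurrences of $X_j$, and $(d_j,d_0)$ at both occurrences of $Y_j$. By Lemma~\ref{lem:triple}(b), it is $(d_j,d_j)$ at one occurrence of $Z_j$, which we call \emph{upper}, and $(d_0,d_0)$ at the other, which we call \emph{lower}.

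The upper $Z_j$ lies between the two occurrences of $X_j$ or between those of $Y_j$. Let $W_j\in\{X_j,Y_j\}$ be a variable for which this holds, and let $W_j'$ be the other one. Set
\[
\eta_i=\begin{cases}
4b_j&\text{if $V_i$ is the upper $Z_j$,}\\
4b_j+1&\text{if $V_i=W_j$,}\\
4b_j+2&\text{if $V_i=W_j'$,}\\
4b_0&\text{if $V_i$ is a lower $Z_j$.}
\end{cases}
\]
In each case $\eta_i<\min\{\delta_{i-1},\delta_i\}$. To verify \eqref{eq:star}, consider the three ways in which a value can repeat.
\begin{itemize}
\item The two occurrences of $W_j$ have the upper $Z_j$ between them.
\item The two occurrences of $W_j'$ have an occurrence of $W_j$ between them, by Lemma~\ref{lem:triple}(a).
\item The lower $Z_j$ and any later lower occurrence have the second $Y_j$ between them, by Lemma~\ref{lem:triple}(c).
\end{itemize}
Each time, the occurrence in between has a smaller value of $\eta$.

Each $g_i$ is a factor of $\rho(\delta_i)=\rho$, so Lemma~\ref{lem:tour}(ii) applies. The word that it provides is obtained from $Q$ by substituting
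\[
X_j\mapsto w(d_0,\eta,d_j),\qquad Y_j\mapsto w(d_j,\eta',d_0),\qquad Z_j\mapsto\omega,
\]
where $\eta$ and $\eta'$ are the values assigned above to $X_j$ and $Y_j$, and by applying $h$ to the other variables. So some path in $G_D$ has an instance of $Q$ as its word. Since $G_D$ is planar and has treewidth at most $3$, the proof is complete.\qed

\section{Avoidable Patterns}\label{sec:avoid}

The upper bounds adapt the layering argument of K\"undgen and Pelsmajer~\cite{KP}, in the form for lazy walks and strong products given in~\cite{DEJWW}. For squares, deleting the deeper vertices of a walk leaves another square. For general patterns, we must keep track of how the pattern changes.

A \emph{reading} of a pattern $Q=V_1\cdots V_n$ in a coloured graph is a lazy walk cut into nonempty \emph{pieces} $W_1,\dots,W_n$, such that $W_i$ and $W_j$ have the same word whenever $V_i=V_j$. The reading is \emph{aligned} if $W_i=W_j$ whenever $V_i=V_j$. It is \emph{pinched} if, for some $i\ne j$ with $V_i=V_j$, the pieces $W_i$ and $W_j$ have the same vertex in the same position.

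Suppose that a factor of $Q$ is an instance of a pattern $Q'$. Merging pieces accordingly turns part of a reading of $Q$ into a reading of $Q'$, called a \emph{subreading}. A reading with a pinched subreading is itself pinched.

A set $\QQ$ of patterns \emph{reduces to} a set $\QQ'$ if $\N$ has a finite colouring with the following property: every reading in $\N$ of a member of $\QQ$ has an aligned subreading whose pattern has all its restrictions in $\QQ'$. (A pattern counts as one of its own restrictions.)

\begin{lemma}\label{lem:reduce}
Suppose that $\QQ_w$ reduces to $\QQ_{w-1}$ for each $w\in\{1,2,3,4\}$, and that every pattern in $\QQ_0$ has a repeated variable. Then every pattern in $\QQ_4$ is avoidable on planar graphs.
\end{lemma}

\begin{proof}
Let $\beta_w$ be a colouring of $\N$ that witnesses the reduction of $\QQ_w$. We first show, for $w\le3$, that every graph $H$ of treewidth at most $w$ has a colouring with a bounded number of colours in which all readings of members of $\QQ_w$ are pinched. For $w=0$ one colour suffices, since lazy walks are constant.

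Let $w\ge1$. After adding edges, $H$ is connected and chordal, and still has treewidth at most $w$. Choose a root and colour each layer by induction, as Lemma~\ref{lem:shadow} permits. Give each vertex of depth $i$ the additional colour $\beta_w(i)$.

Consider a reading of a member of $\QQ_w$. Its depth sequence is a reading in $\N$. So it has a subreading $W$ with an aligned depth sequence, whose pattern $Q'$ has all its restrictions in $\QQ_{w-1}$. Let $d$ be the least depth in $W$, and delete all terms of greater depth. By Lemma~\ref{lem:shadow}, a lazy walk in layer $d$ remains. By alignment, pieces belonging to the same variable lose the same positions. Hence the remaining walk is a reading of a restriction of $Q'$. It is pinched by induction, and therefore so is $W$.

Now take $H$ and $P\subseteq\N$ as in Theorem~\ref{thm:product}, and let $\phi$ be the colouring of $H$ just obtained for $w=3$. Colour the vertex $(u,i,a)$ of $H\boxtimes P\boxtimes K_3$ by $(\phi(u),\beta_4(i),a)$. A reading of a member of $\QQ_4$ has a subreading with pattern in $\QQ_3$ whose projection to $P$ is aligned. The projection of this subreading to $H$ is pinched. The two terms that witness this agree in their $P$-coordinate by alignment, and in their $K_3$-coordinate because they have the same colour. So the reading repeats a vertex and is not a path.
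\end{proof}

For $n\ge2$, let $\mathcal L_n$ be the set of patterns of length at most $n$ all of whose restrictions have connected adjacency graphs. This set is closed under restriction. Its members are doubled, as can be seen by restricting to one variable.

\begin{lemma}\label{lem:locked}
$\mathcal L_n$ reduces to itself.
\end{lemma}

\begin{proof}
Colour $\N$ by $\alpha_{2n^2}$. We show that every reading of a pattern $Q\in\mathcal L_n$ is aligned. Pieces of the same variable have the same span, and we treat the variables in order of non-increasing span. Let $X$ be the next variable, with span $\sigma$. Let $S$ be the set of earlier variables, whose pieces we may assume to be aligned. Every piece of a variable outside $S$ has span at most $\sigma$.

If $S$ is empty, then any two pieces of $X$ start within $n\sigma$ of each other. Otherwise, for each $Y\in S$, label $Y^-$ and $Y^+$ with the first and last vertex of the piece of $Y$. Adjacent vertices of $A(Q|_S)$ have labels within $n\sigma$ of each other. This graph is connected and has at most $n$ vertices, so any two labels differ by at most $(n-1)n\sigma$. Each piece of $X$ starts within $n\sigma$ of some label.

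In both cases, two pieces of $X$ start at most $(n+1)n\sigma<2n^2\sigma$ apart. By Lemma~\ref{lem:dejean}, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $Q=ABCDBDCADCBA$. Consecutive letters of $Q$ are distinct. Its only repeated factor of length two is $DC$, whose occurrences start three positions apart. Hence $Q$ is square-free.

Its restrictions to one variable are cubes. Its restrictions to two or three variables are
\begin{gather*}
ABBABA,\quad ACCACA,\quad ADDADA,\quad BCBCCB,\quad BDBDDB,\quad CDDCDC,\\
ABCBCACBA,\quad ABDBDADBA,\quad BCDBDCDCB,\quad ACDDCADCA.
\end{gather*}
The adjacency graph is a path on four vertices for each word in the first line, and a $6$-cycle for each of the next three words. For the last word, the factors $AC,AD,CA,CD,DD$ give a spanning tree. For $Q$ itself, the factors $AB,BA,BC,CA,CB,CD,DB$ do. Thus $Q\in\mathcal L_{12}$, and Lemmas~\ref{lem:reduce} and~\ref{lem:locked} apply.
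\end{proof}

For a function $f$ from positive integers to positive integers, let $\QQ(f,n)$ be the set of patterns that, for some $v\in\{1,\dots,n\}$, have at most $v$ variables and length at least $f(v)$.

\begin{lemma}\label{lem:long}
For every $f$ there is a function $f^+$ such that, for each $n$, the set $\QQ(f^+,n)$ reduces to $\QQ(f,n')$ for some $n'$.
\end{lemma}

\begin{proof}
Put $f^+(0)=1$. For $v\ge1$, let $M_v$ be the number of nonempty words of length at most $f^+(v-1)$ over $v$ letters, and put
\[
f^+(v)=f^+(v-1)\bigl(f(M_v)^{M_v}+1\bigr).
\]
Both $f^+(v)$ and $M_v$ increase with $v$. Colour $\N$ by $\alpha_K$, where $K=\max\{4,f^+(n)\}$.

We claim the following for all $v\le n$. Every reading in $\N$ of a pattern with at most $v$ variables and length $f^+(v)$ has, for some $u\le M_v$, an aligned subreading whose pattern has at most $u$ variables and length $f(u)^u$.

This is vacuous for $v=0$. For $v\ge1$, let $X$ be a variable of largest span $\sigma$. Any two vertices of the walk differ by less than $K\sigma$, so all pieces of $X$ are equal. If some $f^+(v-1)$ consecutive letters of the pattern avoid $X$, apply induction to them. Otherwise, cutting just before each $X$ yields $f(M_v)^{M_v}$ consecutive blocks, each of length at most $f^+(v-1)$ and beginning with $X$. Regard the distinct blocks as new variables; there are at most $M_v$ of them. Equal blocks give walks with the same word and the same first vertex, so these walks are equal. This proves the claim.

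A word of length $f(u)^u$ over $u$ letters has two prefixes, one possibly empty, with the same letter counts modulo $f(u)$. In the factor between them, every letter that occurs does so at least $f(u)$ times. Passing to this factor gives an aligned subreading whose pattern has all its restrictions in $\QQ(f,M_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $f_0(v)=v+1$, and let $f_w=f_{w-1}^+$ for $w\in\{1,2,3,4\}$. Starting from $n_4=n$, Lemma~\ref{lem:long} gives $n_3,n_2,n_1,n_0$ such that $\QQ(f_w,n_w)$ reduces to $\QQ(f_{w-1},n_{w-1})$ for each $w$. Every member of $\QQ(f_0,n_0)$ has a repeated variable. By Lemma~\ref{lem:reduce}, the theorem holds with $L=f_4(n)$.
\end{proof}

\end{document}
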